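\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title{Local convergence of large Galton-Watson trees with countably many types, with applications to random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small We consider irreducible critical Galton-Watson trees with countably many types, an arbitrary additive notion of size, and no moment assumption. Conditioned on their size, they always converge locally to Kesten's tree along a set of sizes of density one. The exceptional set cannot be removed in general, and its density can tend to zero arbitrarily slowly. It disappears under a uniform non-degeneracy condition, and also under a moment condition with optimal exponent $3/2$. We also give a version without criticality. The results are applied to killed branching random walks, and to critical Boltzmann maps conditioned on an arbitrary additive function of their face degrees.}\end{quote}

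\section{Introduction}

A multi-type Galton-Watson tree is the genealogy of a population in which the offspring law of an individual depends on its type. When there is a single type, a critical tree conditioned to have $n$ vertices converges locally to the infinite tree of Kesten \cite{K86}, see \cite{Jan,AD}. Stephenson \cite[Theorem 3.1]{Ste} extended this to finitely many types, the size being a linear combination of the numbers of vertices of each type. Exponential moments are required there, unless only one type is counted. He deduced in \cite[Theorem 6.1]{Ste} that a critical Boltzmann planar map with $n$ vertices converges to an infinite map, and that the same holds with $n$ edges or $n$ faces under exponential moments.

We remove three restrictions from the theorem on trees. The set of types may be infinite, no moment is assumed beyond criticality, and each vertex may contribute to the size any nonnegative integer depending on its type and its offspring. Infinitely many types appear as soon as a type records a position, a label or a perimeter.

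One would like the convergence to hold in this generality along all possible sizes. This is false, already for trees with at most two children per vertex conditioned on their number of vertices. Our main result, Theorem \ref{thm:density}, is that it always holds along a set of sizes of density one. Proposition \ref{prop:sharp} shows that no better general bound on the number of exceptions is possible. Theorem \ref{thm:all} gives two conditions under which there are no exceptions. The first one is automatic in the setting of \cite{Ste}, even without exponential moments. The second one asks for a finite variance and a moment of order $3/2$, and this exponent cannot be lowered. We do not have a necessary and sufficient condition in terms of the offspring distribution.

With infinitely many types, criticality has to include recurrence of the mean matrix: Proposition \ref{prop:sharp} also shows that spectral radius one is not enough. Some natural trees are transient, however, and Theorem \ref{thm:noncrit} covers those in which finitely many types account for a positive fraction of the size. We apply it to branching random walks killed at a barrier. For maps, Theorem \ref{thm:maps} shows that the infinite Boltzmann map of \cite{Ste} is the limit, along a set of density one, for every critical weight sequence and every size which is additive over vertices and faces.

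\medskip

Let us mention the closest earlier work. With finitely many types, P\'enisson \cite{Pen} and Abraham, Delmas and Guo \cite{ADG} condition on the whole vector of type counts, the latter under a first moment only. Th\'evenin \cite{The} and Poudevigne and Th\'evenin \cite{PT} reduce non-critical trees to critical ones by exponential tilting. Bernard and Stephenson \cite{BS} treat conditionings which depend only on the genealogy of one type. Countably many types appear in \cite{dR}, for scaling limits, and in \cite{Stu}, for limits around a random vertex.

Several of our tools come from elsewhere. The reduction of local convergence to a ratio limit is that of \cite{AD,Ste}, and the argument with lower bounds of full total mass in Lemma \ref{lem:main} is taken from \cite{Ste}. The decomposition along one type is due to Miermont \cite{Mie}. Exceptional sets of density zero are familiar in renewal theory \cite{GL}, as are lacunary counterexamples to ratio limits (see Dyson's example in \cite{Chung}). Our non-degeneracy condition is modelled on that of Kingman and Orey \cite{KO} for Markov chains, and we exploit it by exchanging patterns, as Kesten \cite{K63} did for self-avoiding walks.

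\medskip

Section 2 sets up the notation and Section 3 states the results on trees. The theorems are proved in Section 4, and the counterexamples are built in Section 5. Sections 6 and 7 contain the applications. An appendix provides the concentration inequality which we use.

\section{Background on trees with countably many types}

\subsection{Definitions}

\noindent\textbf{Trees and forests.} Let $S$ be a finite or countable set of types. For each $i\in S$ we are given a countable set $X_i$ of \emph{litters}, and a probability measure $\zeta^{(i)}$ which gives positive mass to each of them. A litter $x$ comes with a finite word $w(x)$ on the alphabet $S$ and a \emph{weight} $\gamma(x)\in\Z_+$. A tree is a rooted plane tree in which every vertex $u$ has a type $e(u)$ and a litter $x_u\in X_{e(u)}$, the types of its children being listed by $w(x_u)$. A forest is a finite sequence of trees, and its \emph{size} is
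\[|f|_\gamma=\sum_{u\in f}\gamma(x_u).\]
The setting of \cite{Ste} is the one where $S$ is finite, a litter is just a word, and $\gamma$ is constant on each $X_i$.

We write $\#f$ for the number of vertices of $f$, $\#_Af$ for the number of those with type in $A\subset S$, and $f_u$ for the subtree rooted at $u$. Under $\pr^{(w)}$, the forest $F$ has its root types given by the word $w$, and each vertex of type $i$ independently picks its litter according to $\zeta^{(i)}$. We write $T$ instead of $F$ when $w$ has one letter. The mean matrix $M=(m_{ij})$ gives the expected number of children of type $j$ of a vertex of type $i$.

\textbf{Throughout the paper, we assume that $M$ is irreducible, that some litter has at least two children, that some litter has positive weight, and that $T$ is almost surely finite.}

\medskip

\noindent\textbf{Patterns.} A \emph{pattern} $g$ is a finite forest in which some leaves, called \emph{open}, have a type but no litter yet. We let $v(g)$ be the word of their types, $|g|_\gamma$ the total weight of the litters of $g$, and $P(g)>0$ the product of their probabilities. We write $F\vdash g$ if $F$ is obtained by grafting trees on the open leaves of $g$. If the root word of $g$ is $w$, then $\pr^{(w)}(F\vdash g)=P(g)$, and given this event the grafted trees have law $\pr^{(v(g))}$. Random forests converge locally in distribution to a given random forest if and only if the probabilities of all the events $\{F\vdash g\}$ converge to the corresponding ones.

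\medskip

\noindent\textbf{Criticality.} Fix a type $o$. Under $\pr^{(o)}$, the \emph{first generation of type $o$} consists of the non-root vertices of type $o$ whose only strict ancestor of type $o$ is the root. Leaving them open gives a pattern, the \emph{block} of the root. Let $\xi$ be its number of open leaves and $\eta$ its size. Every vertex of type $o$ has its own block, and these vertices form a monotype Galton-Watson tree with offspring $\xi$. Since this tree is finite, $\E[\xi]\le1$.

We say that $\zeta$ is \emph{critical} if $\E[\xi]=1$. This amounts to $\E^{(o)}[\#_oT]=\sum_k(M^k)_{oo}=\infty$, so by irreducibility it does not depend on $o$. In the language of \cite{VJ}, the matrix $M$ is $1$-recurrent. For finite $S$ this is the usual notion of criticality.

In the critical case, let $b_i$ be the expected number, under $\pr^{(i)}$, of vertices of type $o$ with no strict ancestor of type $o$. Then $b_o=1$, and decomposing at the root gives $Mb=b$. Irreducibility then gives $0<b_i<\infty$ for all $i$.

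\subsection{Possible sizes}

A \emph{link} is a pattern with one root and one open leaf, both of type $o$ and possibly equal. Links can be concatenated, so their sizes form a semigroup. We call $d$ its greatest common divisor.

\begin{lemma}\label{lem:per}
\begin{itemize}
\item[(i)] Up to the order of its letters, every word is $v(g)$ for some pattern $g$ with root word $o$.
\item[(ii)] We have $d\ge1$, and there are $\alpha_i\in\{0,\ldots,d-1\}$ such that every finite tree with root of type $i$ has size congruent to $\alpha_i$ modulo $d$.
\end{itemize}
\end{lemma}

\begin{proof}
An open leaf can be closed by grafting a finite tree. By irreducibility, it can also be turned into an open leaf of any chosen type. Using a litter with at least two children, we get a pattern $g_2$ with root word $o$ and $v(g_2)=oo$. Iterating $g_2$ and then changing the types proves (i).

Grafting a finite tree $t$ with root of type $o$ on one open leaf of $g_2$ gives a link of size $|g_2|_\gamma+|t|_\gamma$. Hence $d\ge1$ and $|t|_\gamma\equiv-|g_2|_\gamma\pmod d$. For another type $i$, graft the tree on a fixed pattern $g$ with root word $o$ and $v(g)=i$.
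\end{proof}

Set $\alpha_w=\sum_j\alpha_{w_j}$. Under $\pr^{(w)}$, and for $n\in\Z$, let
\[\cE_n=\{|F|_\gamma=\alpha_w+dn\},\qquad p_w(n)=\pr^{(w)}(\cE_n),\qquad \pr_n^{(w)}=\pr^{(w)}(\,\cdot\mid\cE_n),\]
and write $p=p_o$. For a pattern $g$ with root word $w$, the number $s(g)=(|g|_\gamma+\alpha_{v(g)}-\alpha_w)/d$ is an integer, and
\begin{equation}\label{eq:pattern}
p_w(n)\ \ge\ \pr^{(w)}(F\vdash g,\ \cE_n)=P(g)\,p_{v(g)}\big(n-s(g)\big).
\end{equation}

\begin{lemma}\label{lem:subexp}
Let $w$ be nonempty. Then $p_w(n)>0$ for all large $n$. If $|T|_\gamma$ has no exponential moment under $\pr^{(o)}$, and in particular if $\zeta$ is critical, then $p_w(n)=e^{-o(n)}$.
\end{lemma}

\begin{proof}
Using \eqref{eq:pattern} with $v(g)=o$, we may assume that $w=o$. Every large multiple of $d$ is the size of a link, which gives the first claim. By \eqref{eq:pattern}, the sequence $n\mapsto P(g_2)p(n-s(g_2))$ is supermultiplicative. Thus $p(n)^{1/n}$ converges by Fekete's lemma, and a limit smaller than $1$ would give an exponential moment. In the critical case, $\E^{(o)}[|T|_\gamma]=\E[\eta]\,\E^{(o)}[\#_oT]=\infty$.
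\end{proof}

\section{Infinite forests as local limits}

\subsection{Kesten forests}

Let $b$ be any positive vector with $Mb=b$, and put $Z_w=\sum_jb_{w_j}$. The size-biasing construction of \cite{KLPP,Ste} does not need $S$ to be finite. The $j$-th root is declared special with probability $b_{w_j}/Z_w$. A special vertex of type $i$ has litter $x$, with its $l$-th child special, with probability $\zeta^{(i)}(x)b_{w_l(x)}/b_i$. The other vertices reproduce according to $\zeta$. The special vertices form an infinite spine, and the law $\widehat\pr^{(w)}$ of this \emph{Kesten forest} satisfies
\begin{equation}\label{eq:kesten}
\widehat\pr^{(w)}(F\vdash g)=P(g)\,\frac{Z_{v(g)}}{Z_w}
\end{equation}
for every pattern $g$ with root word $w$. To see this, sum over the open leaf through which the spine passes. In the critical case, $b$ is always the vector of Section 2.1.

\subsection{The critical case}

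A set $\cN\subset\N$ has \emph{density one} if $\#(\cN\cap[1,N])/N\to1$.

\begin{theo}\label{thm:density}
Assume that $\zeta$ is critical. There is a set $\cN$ of density one such that, for every nonempty word $w$, the law $\pr_n^{(w)}$ converges locally to $\widehat\pr^{(w)}$ as $n\to\infty$ in $\cN$.
\end{theo}

Call a set of types $A$ \emph{flexible} if there is an integer $L$ such that, for every $i\in A$, one can find two integers $m_i^-<m_i^+\le L$ with
\begin{equation}\label{eq:flex}
\pr^{(i)}\big(|T|_\gamma=m_i^\pm,\ \#T\le L\big)\ge1/L.
\end{equation}
Every finite set is flexible, by Lemma \ref{lem:subexp}.

\begin{theo}\label{thm:all}
Assume that $\zeta$ is critical and that one of the following holds:
\begin{itemize}
\item[(i)] there are a flexible set $A$ and a constant $C$ such that $|T|_\gamma\le C\,\#_AT$, $\pr^{(o)}$-almost surely;
\item[(ii)] $\E[\xi^2]<\infty$ and $\E[\eta^{3/2}]<\infty$.
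\end{itemize}
Then Theorem \ref{thm:density} holds with $\cN=\N$.
\end{theo}

Condition (i) involves no moment. It holds if $S$ is finite and $\gamma(x)=O(1+|w(x)|)$, so Theorem \ref{thm:all} contains \cite[Theorem 3.1]{Ste}. For infinite $S$ and $\gamma\equiv1$, it holds with $A=S$ as soon as, for some $K$, the probability of having no child and that of having between $1$ and $K$ children are bounded below uniformly in the type.

The next proposition shows the limits of both theorems.

\begin{prop}\label{prop:sharp}
Each of the following occurs for some offspring distribution with at most two children per vertex, $\gamma\equiv1$ and $d=1$.
\begin{itemize}
\item[(a)] Given any sequence $\eps_N\to0$: $\zeta$ is critical, and there is a set $B$, with $\#(B\cap[1,N])\ge\eps_NN$ for infinitely many $N$, such that no subsequence of $(\pr_n^{(o)})_{n\in B}$ converges to $\widehat\pr^{(o)}$.
\item[(b)] $\zeta$ is critical, $\xi\le2$ and $\E[\eta^a]<\infty$ for all $a<3/2$, but $\pr_n^{(o)}$ does not converge to $\widehat\pr^{(o)}$.
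\item[(c)] $\limsup_k(M^k)_{oo}^{1/k}=1$ and $Mb=b$ has exactly one positive solution with $b_o=1$, but no subsequence of $(\pr_n^{(o)})$ converges to the associated Kesten tree.
\end{itemize}
\end{prop}

\subsection{Beyond criticality}

\begin{theo}\label{thm:noncrit}
Assume that $|T|_\gamma$ has no exponential moment under $\pr^{(o)}$, and that there are a finite set $A$ and $\eps>0$ such that $\pr_n^{(o)}(\#_AT\ge\eps n)\to1$. Then every sequence of integers tending to infinity has a subsequence along which, for some positive vector $b$ with $Mb\le b$,
\begin{equation}\label{eq:vague}
\pr_n^{(w)}(F\vdash g)\longrightarrow P(g)\,\frac{Z_{v(g)}}{Z_w}
\end{equation}
for every nonempty $w$ and every pattern $g$ with root word $w$.

If each $X_i$ is finite, then $Mb=b$, so all the subsequential limits are Kesten forests. If moreover the positive solutions of $Mb=b$ are proportional, then $\pr_n^{(w)}$ converges locally to $\widehat\pr^{(w)}$ as $n\to\infty$.
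\end{theo}

When $Mb\ne b$, the mass missing in \eqref{eq:vague} comes from litters escaping to infinity, as in the condensation of monotype trees \cite{Jan}.

\begin{rem}
The absence of exponential moments is only a normalization. Let $G_i(y)=\E^{(i)}[y^{|T|_\gamma}]$, and suppose that $G_o$ has radius of convergence $z>1$. On $[1,z)$ we have $G_o\ge P(g_2)G_o^2$, so $G_o$ is bounded there. Hence $z$ and $G_o(z)$ are finite, and so are all the $G_i(z)$ by \eqref{eq:pattern}. The offspring distribution $\zeta^{(i)}(x)z^{\gamma(x)}G_i(z)^{-1}\prod_lG_{w_l(x)}(z)$ gives finite trees, the same conditioned laws, and no exponential moment.
\end{rem}

\section{Proofs of Theorems \ref{thm:density}, \ref{thm:all} and \ref{thm:noncrit}}

In Sections 4.1 to 4.4, $\zeta$ is critical.

\subsection{The main reduction}

Call a link \emph{elementary} if its open leaf belongs to the first generation of type $o$. Let $f_k$ be the sum of $P(g)$ over the elementary links of size $dk$. Then $\sum_kf_k=\E[\xi]=1$. Every link is, in a unique way, a concatenation of elementary links, so the support of $f$ has greatest common divisor $1$. Let also $\Gamma_w$ be the set of patterns with root word $w$ and a single open leaf, which has type $o$ and no strict ancestor of type $o$. By the definition of $b$, we have $\sum_{g\in\Gamma_w}P(g)=Z_w$.

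Suppose that a forest extends two distinct elementary links $g$ and $g'$, or two distinct elements of $\Gamma_w$. Their open leaves are then distinct, and neither is an ancestor of the other. So every litter of the forest appears in $g$ or in $g'$, and its size is at most $|g|_\gamma+|g'|_\gamma$. Finitely many such events $\{F\vdash g\}$ are therefore disjoint on $\cE_n$ when $n$ is large. In particular,
\begin{equation}\label{eq:super}
p(n)\ge\sum_{k\le K}f_k\,p(n-k)\qquad\text{for }n>2K.
\end{equation}

\begin{lemma}\label{lem:main}
Let $\cN$ be an infinite set along which $p(n+k)/p(n)\to1$ for all $k\in\Z$. Then, along $\cN$, every word $w$ satisfies
\begin{equation}\tag{$H_w$}
p_w(n+k)/p(n)\longrightarrow Z_w\qquad\text{for all }k\in\Z.
\end{equation}
Consequently, $\pr_n^{(w)}$ converges to $\widehat\pr^{(w)}$ along $\cN$ for all nonempty $w$.
\end{lemma}

\begin{proof}
All limits are along $\cN$. Applying \eqref{eq:pattern} to larger and larger finite subsets of $\Gamma_w$ gives
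\begin{equation}\label{eq:lower}
\liminf p_w(n+k)/p(n)\ge Z_w
\end{equation}
for all $w$ and $k$. Now suppose that $(H_{iv})$ holds, for a type $i$ and a word $v$. Revealing the litter of the first root gives, for some integers $s_x$,
\[\frac{p_{iv}(n+k)}{p(n)}=\sum_{x\in X_i}\zeta^{(i)}(x)\,\frac{p_{w(x)v}(n+k-s_x)}{p(n)}.\]
By \eqref{eq:lower}, the term $x$ has lower limit at least $\zeta^{(i)}(x)Z_{w(x)v}$. Since $Mb=b$, these bounds add up to $Z_{iv}$, which is the limit of the left-hand side. Fatou's lemma, applied to the other terms, shows that each term converges to its bound. Thus $(H_{w(x)v})$ holds for all $x\in X_i$.

The property $(H_o)$ is our assumption, and $(H_w)$ does not depend on the order of the letters. By induction on the number of litters, $(H_{v(g)})$ holds for all patterns $g$ with root word $o$. This covers all words by Lemma \ref{lem:per}. The last claim follows from \eqref{eq:pattern} and \eqref{eq:kesten}.
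\end{proof}

\subsection{Ratio limits along a set of density one}

\noindent\textbf{Proof of Theorem \ref{thm:density}.} Let $\Phi(x)=x-1-\log x$. This function is nonnegative on $(0,\infty)$, and bounded away from $0$ outside any neighbourhood of $1$. Fix $K$. For $n$ larger than some $n_K$, \eqref{eq:super} gives
\[\sum_{k\le K}f_k\,\Phi\Big(\frac{p(n-k)}{p(n)}\Big)\le\sum_{k>K}f_k+\sum_{k\le K}f_k\big(\log p(n)-\log p(n-k)\big).\]
Sum over $n_K<n\le N$. The last term telescopes and, because $\log p\le0$, its total is bounded above by a constant which does not depend on $N$. Hence, for $k\le K$,
\[\limsup_{N\to\infty}\frac1N\sum_{n_K<n\le N}f_k\,\Phi\Big(\frac{p(n-k)}{p(n)}\Big)\le\sum_{l>K}f_l.\]
The left-hand side does not depend on $K$, so it is zero.

Let $D$ be the set of $k\in\Z$ such that, for every $\delta>0$, the integers $n$ with $|p(n-k)/p(n)-1|>\delta$ have density zero. We have just seen that $D$ contains the support of $f$. It is a group, because translates and finite unions of sets of density zero have density zero. Thus $D=\Z$.

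For $j\ge1$, let $B_j$ be the set of $n$ such that $|p(n-k)/p(n)-1|>1/j$ for some $|k|\le j$. These sets increase with $j$ and have density zero. Choose $N_1<N_2<\cdots$ such that $\#(B_j\cap[1,N])\le N/j$ for $N\ge N_j$. The complement $\cN$ of $\bigcup_j\big(B_j\cap[N_j,N_{j+1})\big)$ has density one and satisfies the assumption of Lemma \ref{lem:main}. \qed

\subsection{Ratio limits along all integers}

\begin{prop}\label{prop:ratio}
Suppose that there are a flexible set $A$ and $\eps>0$ such that
\begin{equation}\tag{U}\label{U}
\pr_n^{(o)}(\#_AT\ge\eps n)\longrightarrow1.
\end{equation}
Then $p(n+1)/p(n)\to1$.
\end{prop}

\begin{proof}
For $i\in A$, let $\varphi_i^\pm$ be the indicator of the event in \eqref{eq:flex}, divided by its probability. These functions have mean $1$ and are $L$-local in the sense of Appendix A. Split $A$ into the sets $A_l=\{i\in A:m_i^+-m_i^-=dl\}$, $1\le l\le L$. For a vertex $u$, let $N_u$ be the number of vertices with type in $A$ which are not strict descendants of $u$, and set
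\[Y_l^\pm=\sum_{u:\,e(u)\in A_l}\frac{\varphi^\pm_{e(u)}(T_u)}{N_u}.\]
We have the exact identity
\begin{equation}\label{eq:switch}
\E^{(o)}[Y_l^-;\cE_n]=\E^{(o)}[Y_l^+;\cE_{n+l}].
\end{equation}
Indeed, leaving $u$ open shows that both sides are equal to $\sum P(g)/\#_Ag$. Here $g$ ranges over the patterns with root word $o$ and a single open leaf, whose type $i$ lies in $A_l$ and satisfies $|g|_\gamma+m_i^-=\alpha_o+dn$.

In each nonzero term of $Y_l^\pm$ we have $\max(1,\#_AT-L)\le N_u\le\#_AT$. In particular $Y_l^\pm\le L(L+1)$. By Lemma \ref{lem:subexp}, events of exponentially small probability remain negligible under $\pr_n^{(o)}$. Hence \eqref{U} and Lemma \ref{lem:lln} show that $Y_l^\pm-\#_{A_l}T/\#_AT$ tends to $0$ in $\pr_n^{(o)}$-probability, with the convention $0/0=0$. Writing $a_l(n)=\E^{(o)}[\#_{A_l}T/\#_AT;\cE_n]$, we get from \eqref{eq:switch} and \eqref{U} that
\[a_l(n+l)-a_l(n)=o\big(p(n)+p(n+l)\big),\qquad \sum_{l=1}^La_l(n)\sim p(n).\]
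Let $\Delta=L!$ and $\bar p(n)=p(n)+\cdots+p(n+\Delta-1)$. Iterating the first relation $\Delta/l$ times and summing over $l$ gives
\[\bar p(n+1)-\bar p(n)=p(n+\Delta)-p(n)=o\big(\bar p(n)+\bar p(n+1)\big).\]
So $\bar p(n+1)/\bar p(n)\to1$, and $p(n+k)/\bar p(n)$ is bounded for each $k\in\Z$.

Let $(h(k))_{k\in\Z}$ be a limit of these quotients along a subsequence. It is $\Delta$-periodic, has sum $1$ over a period, and satisfies $h(k)\ge\sum_jf_jh(k-j)$ by \eqref{eq:super}. If $h$ is minimal at $k$, it is therefore minimal at $k-j$ whenever $f_j>0$. Such integers $j$ generate $\Z/\Delta\Z$, so $h\equiv1/\Delta$. Hence $p(n+k)/\bar p(n)\to1/\Delta$ for every $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

By Lemma \ref{lem:main} and Proposition \ref{prop:ratio}, it is enough to check \eqref{U}. This is immediate in case (i). In case (ii) we check it with $A=\{o\}$. Let $\mu=\E[\eta]>0$ and $\sigma^2=\operatorname{Var}(\xi)>0$. When the blocks are revealed one after another, their sizes are the first terms of an i.i.d.\ sequence $(\eta_j)$.

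\medskip

\noindent\emph{A lower bound for $p$.} The function $G=G_o(z)$ satisfies $G=\E[z^\eta G^\xi]$, that is, $\E[G^\xi]-G=\E[(1-z^\eta)G^\xi]$. As $z\uparrow1$, this gives $\sigma^2(1-G)^2/2\sim\mu(1-z)$. Next, $\sum_kf_kz^{dk}=\E[\xi z^\eta G^{\xi-1}]$, so
\[1-\sum_kf_kz^{dk}=\E\big[\xi(1-G^{\xi-1})\big]+\E\big[\xi G^{\xi-1}(1-z^\eta)\big].\]
The first term is equivalent to $\sigma^2(1-G)$. The second one is $O((1-z)^{3/4})$, by the Cauchy-Schwarz inequality and the bound $(1-z^\eta)^2\le(\eta(1-z))^{3/2}$. By Karamata's Tauberian theorem, $\sum_{l>k}f_l\sim ck^{-1/2}$ for some $c>0$.

Let $r_k=\sum_{j\ge0}f^{*j}(k)$, which is the sum of $P(g)$ over all links of size $dk$. As a renewal sequence, it is bounded by $1/(1-f_0)$. Garsia and Lamperti \cite{GL} proved that the renewal sequence of an aperiodic law on $\N$ with tail equivalent to $ck^{-a}$, $0<a<1$, satisfies $\liminf k^{1-a}r_k>0$. An atom at $0$ only multiplies $r$ by a constant. Hence, for some $c'>0$ and all large $n$,
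\[\E^{(o)}[\#_oT;\cE_n]=\sum_kr_k\,p(n-k)\ge c'n^{-1/2}.\]
On $\cE_n\cap\{\#_oT=N\}$ we have $\eta_1+\cdots+\eta_N\le d(n+1)$. For $N\ge Cn$ with $C$ large, this has probability exponentially small in $N$. The left-hand side above is thus at most $Cnp(n)$ plus an exponentially small term, and $\liminf n^{3/2}p(n)>0$.

\medskip

\noindent\emph{Trees with few vertices of type $o$.} By a union bound over the vertices of type $o$, the probability that $\cE_n$ occurs and some block has size larger than $n/8$ is at most
\[\sum_kr_k\,\pr^{(o)}(\eta>n/8,\ \cE_{n-k})\le\frac{\pr(\eta>n/8)}{1-f_0}=o(n^{-3/2}).\]
Take $\eps=1/(2\mu)$. If $\cE_n$ occurs with no such block and $\#_oT\le\eps n$, then $\sum_{j\le\eps n}\min(\eta_j,n/8)\ge n$. This sum has mean at most $n/2$, and the second moments of its terms add up to $V=O(n^{3/2})$. Bennett's inequality bounds the probability by $(eV/(ty))^{t/y}$ with $t=n/2$ and $y=n/8$, which is $O(n^{-2})$. Both bounds are $o(p(n))$, and \eqref{U} follows. \qed

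\subsection{Proof of Theorem \ref{thm:noncrit}}

For each $i\in A$, fix a finite tree $t_i$ with root of type $i$ which contains a vertex of type $o$. By Lemmas \ref{lem:subexp} and \ref{lem:lln}, with $\pr_n^{(o)}$-probability tending to $1$, a fixed positive fraction of the vertices $u$ with type in $A$ satisfy $T_u=t_{e(u)}$. A given vertex lies in a bounded number of these subtrees. After decreasing $\eps$, we may thus assume that $A=\{o\}$.

Let $w$ be nonempty and $j\le|w|$. Let $g$ be a pattern with root word $o$, with one open leaf of type $o$ and one open leaf of type $w_l$ for each $l\ne j$. Take a forest $F=(T^1,\ldots,T^{|w|})$ and a vertex $u$ of type $o$ in $T^j$. Remove the subtree at $u$, put $g$ in its place, and graft the removed subtree and the trees $T^l$, $l\ne j$, on the corresponding open leaves. This is a bijection onto the pairs $(T,u)$ where $T$ has root type $w_j$ and $T_u\vdash g$. It multiplies probabilities by $P(g)$, adds $|g|_\gamma$ to the size, and adds a constant $\kappa$ to the number of vertices of type $o$. With $R_g=\#\{u:T_u\vdash g\}$ and $0/0=0$, we get
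\begin{equation}\label{eq:graft}
\E^{(w)}\Big[\frac{\#_oT^j}{\#_oF};\cE_n\Big]=\E^{(w_j)}\Big[\frac{R_g}{P(g)(\#_oT-\kappa)};\cE_{n+s(g)}\Big].
\end{equation}
The quotient on the right is at most $(\kappa+1)/P(g)$. By Lemma \ref{lem:lln}, when $\#_oT$ is at least a fixed multiple of $n$, it is close to $1$ outside an event of exponentially small probability.

First take $w=o$. Then $g$ is any link, and \eqref{eq:graft} gives $p(n)\sim p(n+s(g))$. Since $s(g)$ takes all large values, $p(n+1)\sim p(n)$. By \eqref{eq:pattern} and Lemma \ref{lem:per}, $p_w(n)/p(n)$ is then bounded above and away from $0$ for large $n$, for every nonempty $w$. Grafting $F$ on a pattern with root word $o$ and open leaves $w$ shows in the same way that $\pr_n^{(w)}(\#_oF\ge\eps n/2)\to1$.

We can now use \eqref{eq:graft} with $w=i$, which gives $p_i(n+1)\sim p_i(n)$ for every type $i$. For general $w$, summing \eqref{eq:graft} over $j$ then gives
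\[p_w(n)\sim\sum_jp_{w_j}(n).\]
By diagonal extraction, we may assume that $p_i(n)/p(n)\to b_i\in(0,\infty)$ for all $i$. Then $(H_w)$ holds for all $w$, and \eqref{eq:vague} follows from \eqref{eq:pattern}. In particular, the $\pr_n^{(i)}$-probability that the root has litter $x$ tends to $\zeta^{(i)}(x)Z_{w(x)}/b_i$. Summing over $x$ gives $(Mb)_i\le b_i$ by Fatou's lemma, with equality if $X_i$ is finite. Finally $b_o=1$, so under the last assumption the limit does not depend on the subsequence. \qed

\section{Proof of Proposition \ref{prop:sharp}}

In all three examples $S=\Z_+$, $o=0$ and $\gamma\equiv1$. A vertex of type $0$ may have a single child of type $0$, so $d=1$ and $\cE_n=\{\#T=n\}$.

\subsection{Two critical examples}

Let $\nu$ be a law on $\Z_+$ with unbounded support and $\nu(0)>0$. A vertex of type $k\ge1$ has one child, of type $k-1$. A vertex of type $0$ has no child with probability $1/4$, two children of type $0$ with probability $1/4$, and one child of type $k$ with probability $\nu(k)/2$. We call this last litter a \emph{jump to $k$}. The variable $\xi$ has mean $1$ and variance $1/2$, so $\zeta$ is critical.

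The tree made of a jump to $k$, followed by the descent to a childless vertex of type $0$, is a path. It has $k+2$ vertices and probability $\nu(k)/8$. The Kesten tree is almost surely not a path, since its spine branches with probability $1/2$ at each of its infinitely many visits to $0$. So there is no convergence to it along any sequence of sizes for which $\pr_n^{(o)}(T\text{ is a path})$ is bounded below.

\medskip

\noindent\textbf{Point (a).} Let $\nu(0)=1/2$ and, for $j\ge1$, spread the mass $2^{-j-1}$ uniformly over the set $B_j$ of multiples of $L_j$ in $[N_j,2N_j]$. The integers $L_j$ and $N_j>2N_{j-1}+2$ are chosen inductively.

Let $p_{<j}(n)$ be the probability that $T$ has $n$ vertices and no jump to $B_j\cup B_{j+1}\cup\cdots$. Let $u_j(n)\le np_{<j}(n)$ be the expectation of $\#_0T$ on this event. Both depend only on $B_1,\ldots,B_{j-1}$. They decay exponentially in $n$, because such a tree has a positive fraction of vertices of type $0$, and each of them avoids the forbidden jumps with probability $1-2^{-j-1}$. Also, $u_j(1)=1/4$ and $u_j(n)=0$ for $n\le0$.

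A tree with $n\le2N_j+2$ vertices has at most one jump to $B_j$, and none to later sets. Erasing this jump and its descent gives
\[p(n)=p_{<j}(n)+\frac12\sum_{k\in B_j}\nu(k)\,u_j(n-k-1).\]
Choose $L_j$ such that $\sum_{n>L_j}u_j(n)\le1/4$. For $k\in B_j$, we get $p(k+2)\le p_{<j}(k+2)+\nu(k)/4$. This is at most $\nu(k)/2$ if $N_j$ is large, since $\nu(k)\ge2^{-j-1}/(N_j+1)$. The conditioned tree is then a path with probability at least $1/4$, for all $n$ in $B=\bigcup_j(B_j+2)$. Finally $\#B_j\ge\lfloor N_j/L_j\rfloor$, which exceeds $\eps_NN$ at $N=2N_j+2$ if $N_j$ is large enough.

\medskip

\noindent\textbf{Point (b).} Let $\nu(k_j)=k_j^{-3/2}$ for an increasing sequence $k_j\ge4^j$, $j\ge1$, and put the remaining mass at $0$. Then $\E[\eta^a]<\infty$ for $a<3/2$.

The probability that $T$ has $n$ vertices and no jump to $\{k_j,k_{j+1},\ldots\}$ can only increase if we move the mass of this set to $0$. The resulting critical tree depends only on $k_1,\ldots,k_{j-1}$, and has bounded blocks, of mean size $\mu_j\le2$. By the smooth implicit-function schema \cite[Theorem VII.3]{FS}, applied to $G=\E[z^\eta G^\xi]$, it has $n$ vertices with probability equivalent to $\sqrt{\mu_j/\pi}\,n^{-3/2}$. Choosing $k_j$ large enough, we thus have $p(k_j+2)\le k_j^{-3/2}+\nu(k_j)/8$. The tree conditioned to have $k_j+2$ vertices is then a path with probability at least $1/9$.

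\subsection{A transient example}

For point (c), a vertex of type $k\ge1$ has one child, of type $k-1$ or $k+1$ with equal probabilities. A vertex of type $0$ has no child with probability $1/2$, and each of the offspring words $0$, $1$ and $00$ with probability $1/6$. Blocks are finite and $\E[\xi]=2/3$, so $T$ is finite. The only solution of $Mb=b$ with $b_0=1$ is $b_k=1+2k$. The sequence $(M^k)_{00}$ is summable, and is at least of order $k^{-3/2}$ for even $k$, so $\limsup_k(M^k)_{00}^{1/k}=1$.

Using the generating function of the hitting time of simple random walk, we have $G_0(z)=\Psi(z,1-\sqrt{1-z^2})$, where $\Psi(z,y)$ is the power series defined by
\[6\Psi=3z+z\Psi+z\Psi^2+y\Psi.\]
This is a bivariate generating function of a subcritical Galton-Watson tree with bounded offspring, so it is analytic near the closed unit bidisc. The equation shows that $\Psi(\pm1,1)\ne0$ and, after differentiating in $y$, that $\partial_y\Psi(\pm1,1)\ne0$. Thus $G_0$ has square-root singularities at $1$ and $-1$, and no other singularity on the unit circle. Singularity analysis \cite[Theorem VI.5]{FS} gives
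\[p(n)=\big(c_++(-1)^nc_-+o(1)\big)n^{-3/2},\qquad c_+c_-\ne0.\]
So $p(n-1)/p(n)$ stays away from $1$. The root has offspring word $0$ with probability $p(n-1)/(6p(n))$ under $\pr_n^{(o)}$, and with probability $1/6$ under $\widehat\pr^{(o)}$. This proves (c). \qed

\section{Killed branching random walks}

Here the type of a vertex is its position in $S=\N$, litters are words, and $\gamma\equiv1$. The reproduction law may vary with the position.

\begin{cor}
Assume that $T$ is almost surely finite, and that there are an integer $R$ and $\theta\in(0,1)$ such that:
\begin{itemize}
\item every vertex has at most $R$ children, all within distance $R$ of its position;
\item $m_{ij}\ge\theta$ whenever $|i-j|=1$;
\item $\sum_jm_{ij}\ge1+\theta$ for $i>R$.
\end{itemize}
Then $Mb=b$ has a positive solution, unique up to a factor, and $\pr_n^{(w)}$ converges locally to $\widehat\pr^{(w)}$ as $n\to\infty$.
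\end{cor}

For example, take a supercritical branching random walk on $\Z$ with bounded offspring and bounded steps, which include $\pm1$, and kill it outside $\N$. The corollary applies whenever the killed process dies out. This covers both the critical and the subcritical regimes of \cite{AHZ}, where the tail of the total progeny is computed.

\begin{proof}
We check the assumptions of Theorem \ref{thm:noncrit} with $o=1$. The sets $X_i$ are finite.

Under $\pr^{(1)}$, type $i$ appears with probability at least $(\theta/R)^i$. Descendants of a vertex of type $i$ need at least $i/R-1$ generations to reach $A=\{1,\ldots,R\}$, so $\E^{(i)}[\#T]\ge(1+\theta)^{i/R-1}$. By Jensen's inequality, $\E^{(1)}[(\#T)^a]\ge(\theta/R)^i(1+\theta)^{a(i/R-1)}$ for all $i$ and all $a\ge1$. This moment is therefore infinite for large $a$, and there is no exponential moment.

The numbers of children add up to $\#T-1$, while their means add up to at least $(1+\theta)(\#T-\#_AT)$. By Lemma \ref{lem:lln}, we have $(1+\theta)(\#T-\#_AT)\le(1+\theta/2)\#T$ on $\cE_n$, outside an event of exponentially small probability. With Lemma \ref{lem:subexp}, this gives the assumption on $\#_AT$.

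Theorem \ref{thm:noncrit} now provides a positive solution $b$. Uniqueness follows from a classical Harnack argument (compare \cite{K95}). Any positive solution $b'$ satisfies $\theta\le b'_{i+1}/b'_i\le1/\theta$. The function $h=b'/b$ is harmonic for the irreducible Markov kernel $m_{ij}b_j/b_i$. By the maximum principle, its values on $[1,N]$ lie between its extreme values on $(N,N+R]$. Hence $\sup h\le\theta^{-2R}\inf h$. If $b'-(\inf h)b$ were not zero, it would be a positive solution whose quotient by $b$ has infimum $0$, which contradicts this bound.
\end{proof}

\section{Boltzmann maps conditioned on an arbitrary size}

\subsection{Background}

Let $\mathbf q=(q_k)_{k\ge1}$ be nonnegative weights, with $q_k>0$ for some $k\ge3$. When it exists, the Boltzmann law $B_{\mathbf q}$ gives to each rooted and pointed planar map a probability proportional to $\prod_fq_{\deg f}$, where $f$ ranges over the faces. The law $B^\emptyset_{\mathbf q}$ is defined in the same way on rooted maps. A pointed map is positive, null or negative according to whether the distance to the point increases, stays constant or decreases along the root edge. Reversing the root exchanges positive and negative maps.

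We assume that $\mathbf q$ is critical in the sense of \cite[Section 5.2]{Ste}, and use two facts about the Bouttier-Di Francesco-Guitter bijection \cite{BDG}.
\begin{itemize}
\item[(M1)] \cite[Proposition 5.1]{Ste} There is an irreducible critical offspring distribution on the types $\{1,2,3,4\}$, whose litters record the types and label increments of the children, such that the bijection sends $\pr^{(1)}$ and $\pr^{(22)}$ to $B_{\mathbf q}$ conditioned to be positive and null respectively. Vertices of type $1$ code the vertices of the map other than the point. A vertex of type $3$ (resp.\ $4$) with $k$ children of type $1$ and $k'$ of type $2$ codes a face of degree $2+2k+k'$ (resp.\ $1+2k+k'$). For bipartite weights, only types $1$ and $3$ occur, and there are no null maps.
\item[(M2)] \cite[Lemmas 6.2 and 6.5]{Ste} The bijection extends to the Kesten forests $\widehat\pr^{(1)}$ and $\widehat\pr^{(22)}$, and is almost surely continuous there for the local topologies.
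\end{itemize}
The infinite Boltzmann map $M_\infty$ of \cite{Ste} is the local limit of $B_{\mathbf q}$ conditioned on its number of vertices.

Given $a\in\Z_+$ and any function $\tau:\Z_+\to\Z_+$ with $\tau(0)=0$, define the size of a map by
\[\|m\|=a\,\#V(m)+\sum_f\tau(\deg f).\]
The number of vertices, the number of faces and twice the number of edges are special cases.

\subsection{Convergence}

\begin{theo}\label{thm:maps}
Let $\mathbf q$ be critical, and assume that $\|\cdot\|$ is not $B_{\mathbf q}$-almost surely zero. Its possible values lie in a class $\alpha+d\Z$, and include all large elements of this class. Let $M_n$ be the rooted map obtained from $B_{\mathbf q}$ by conditioning on $\|m\|=\alpha+dn$ and forgetting the point.
\begin{itemize}
\item[(i)] $M_n$ converges locally in distribution to $M_\infty$ along a set of density one.
\item[(ii)] If $\tau(k)=O(k)$, the convergence holds along all integers, and it also holds for $B^\emptyset_{\mathbf q}$.
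\item[(iii)] If $\tau(2k)/k$ is unbounded, there is a critical bipartite weight sequence for which the whole sequence $(M_n)$ does not converge to $M_\infty$.
\end{itemize}
\end{theo}

Point (ii) contains \cite[Theorem 6.1]{Ste}. Among bipartite maps, points (ii) and (iii) identify exactly the sizes for which convergence holds along all integers for every critical weight sequence.

\begin{proof}
(i) Give weight $a$ to the litters of type $1$, weight $0$ to those of type $2$, and weight $\tau(\deg f)$ to a litter which codes a face $f$. Then $\|m\|=a+|F|_\gamma$. A non-bipartite pointed map with at least two vertices can be rooted either as a positive or as a null map, without changing its size. Hence $\alpha_{22}\equiv\alpha_1\pmod d$ when null maps occur, and the first claim holds with $\alpha=a+\alpha_1$.

The law of $M_n$ is a mixture of a positive, a negative and a null part. Their masses are proportional to $\beta_+p_1(n)$, $\beta_+p_1(n)$ and $\beta_0p_{22}(n+k)$, where $k=(\alpha_1-\alpha_{22})/d$ and $\beta_+,\beta_0$ depend only on $\mathbf q$. Along the set $\cN$ built in Section 4.2, Lemma \ref{lem:main} shows that these proportions converge to those of $\beta_+b_1$, $\beta_+b_1$ and $2\beta_0b_2$. Each part converges by Theorem \ref{thm:density} and (M2). The limit does not depend on $(a,\tau)$, so taking $a=1$ and $\tau=0$ identifies it as $M_\infty$.

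\smallskip

(ii) Here $\gamma(x)\le C(1+|w(x)|)$, so $|F|_\gamma\le2C\,\#F$. Proposition \ref{prop:ratio} applies with $A=S$, and we can take $\cN=\N$ above.

For $B_{\mathbf q}^\emptyset$ we show, as in \cite{Ste}, that the number of vertices is concentrated. Call a litter small if it has at most $K$ children, and let $M_K$ be the contribution of small litters to $M$. Let $\rho=(\#_iF/\#F)_i$ and $\delta>0$. By Lemmas \ref{lem:subexp} and \ref{lem:lln}, outside an event of exponentially small conditional probability, the proportion of vertices which have type $j$ and are born in a small litter is within $\delta$ of $(\rho M_K)_j$, for each $j$. In particular, $\rho_j\ge(\rho M_K)_j-\delta$.

Any limit of such vectors as $K\to\infty$ and $\delta\to0$ satisfies $\rho\ge\rho M$. Multiplying by $b$ forces equality, so the limit is the normalized left eigenvector $\rho^*$ of $M$. For large $K$ and small $\delta$, the vector $\rho$ is therefore close to $\rho^*$, and the litters which are not small contain a small proportion of the vertices. By the linear bound on $\gamma$, their total weight is also small compared to $\#F$. Lemma \ref{lem:lln} applies to the weights of the small litters, so $|F|_\gamma/\#F$ is close to $\sum_i\rho_i^*\sum_x\zeta^{(i)}(x)\gamma(x)>0$.

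Thus $n/\#V(M_n)$ converges to a positive constant, with exponentially small deviation probabilities. It is at most $n$, so it converges in $L^1$. The conditioned version of $B_{\mathbf q}^\emptyset$ is the law of $M_n$ biased by $1/\#V$, so the total variation distance between these two laws tends to $0$.

\smallskip

(iii) For integers $2\le k_1<k_2<\cdots$, let $\nu(k_j)=2^{-j}/k_j$, and put the remaining mass at $0$. This law has mean $1$. Let $\mathbf q$ vanish on odd integers, and set
\[q_{2k+2}=2^{-k-1}\binom{2k+1}{k}^{-1}\nu(k).\]
The function $f^\bullet(x)=\sum_k\binom{2k+1}{k}q_{2k+2}x^k$ satisfies $f^\bullet(x)=1-1/x$ and $x^2(f^\bullet)'(x)=1$ at $x=2$. So $\mathbf q$ is critical by \cite[Section 5.2]{Ste}. In (M1), a vertex of type $1$ then has $k$ children with probability $2^{-k-1}$, and a vertex of type $3$ has offspring law $\nu$.

Consider the event that the root has one child, which has $k_j$ childless children. It has probability $\nu(k_j)2^{-k_j-2}$, and the tree then has size $n_j=a(k_j+1)+\tau(2k_j+2)$. Consider on the other hand the event that $|T|_\gamma=n_j$ and that all vertices of type $3$ have fewer than $k_j$ children. Its probability can only increase if we move the mass of $\{k_j,k_{j+1},\ldots\}$ to $0$. This gives a subcritical tree with exponential moments and bounded weights. The probability is thus at most $C_je^{-c_jn_j}$, where $C_j,c_j>0$ depend only on $k_1,\ldots,k_{j-1}$.

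Since $\tau(2k+2)/k$ is unbounded, we can choose the $k_j$ inductively so that the second event is less likely than the first, and so that $\tau(2k_j+2)>n_{j-1}$, with $n_0=0$. Given $|T|_\gamma=n_j$, no vertex of type $3$ has more than $k_j$ children, and with probability at least $1/2$ one of them has exactly $k_j$. This vertex, its parent and its children then account for the whole size, so all other vertices of type $3$ are childless. For $j\ge2$, the conditioned map therefore has no face of degree $2k_1+2$ with probability at least $1/2$.

But $M_\infty$ almost surely has such a face, because its Kesten tree has a vertex of type $3$ with $k_1$ children. Having such a face is an open condition for the local topology, which rules out convergence.
\end{proof}

\appendix
\section{Sums of local functions}

Let $U_L$ be the finite set of Ulam-Harris addresses of length at most $L$ whose letters are at most $L$. A function on trees is \emph{$L$-local} if it is bounded by $L$ in absolute value and depends only on the litters of the vertices in $U_L$.

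\begin{lemma}\label{lem:lln}
For all $L$ and $\delta>0$, there are $C,c>0$ such that, for any $A\subset S$, any $L$-local functions $(\varphi_i)_{i\in A}$, any word $w$ and any $m\ge1$,
\[\pr^{(w)}\bigg(\#_AF\ge m,\ \Big|\sum_{u:\,e(u)\in A}\big(\varphi_{e(u)}(F_u)-\E^{(e(u))}[\varphi_{e(u)}]\big)\Big|\ge\delta\,\#_AF\bigg)\le Ce^{-cm}.\]
\end{lemma}

\begin{proof}
Reveal the litters one at a time, in breadth-first order. Once a vertex $u$ is born with a type $i\in A$, let $Y_u$ be the conditional expectation of $\varphi_i(F_u)-\E^{(i)}[\varphi_i]$ given what has been revealed. It is $0$ at the birth of $u$. The sum of the $Y_u$ is a martingale started from $0$, whose final value is the sum in the statement.

Say that the step which reveals the litter of $v$ is \emph{useful} if $v\in uU_L$ for some $u$ with type in $A$. This is known before the step. The martingale moves only at useful steps, and then by at most $2L(L+1)$, since at most $L+1$ terms change. Index it by the useful steps, and freeze it when none remain. On $\{\#_AF=N\}$, it has reached its final value after $|U_L|N$ steps. By Azuma's inequality, its value at that time is at least $\delta N$ in absolute value with probability at most $2e^{-cN}$. It remains to sum over $N\ge m$.
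\end{proof}

\end{document}
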